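\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Pl}{\mathbb P^1}\newcommand{\V}{\mathbb V}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sA}{\mathcal A}\newcommand{\sE}{\mathcal E}\newcommand{\sH}{\mathcal H}\newcommand{\sT}{\mathcal T}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A torsion property for arbitrary weights]{A torsion property of rank two Kodaira--Spencer systems with arbitrary parabolic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the torsion theorem of Lin--Sheng--Wang to arbitrary parabolic weights. For all $\lambda$ outside one finite set, every rank two motivic local system on $\Pl-\{0,1,\lambda,\infty\}$ with nonzero Kodaira--Spencer map is quasi-unipotent along every simple closed curve. The finite set depends neither on the weights nor on the trace field. The same holds for any genus and any number of points, outside one proper algebraic subset of the moduli of pointed curves. The principal step is a bound for Galois orbits of motivic local systems on degenerating curves.
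\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g$, and $D\subset C$ a reduced divisor of degree $n$, with $2g-2+n>0$. A parabolic Higgs bundle $(E,\theta)$ over $(C,D)$ is \emph{motivic} if it is a direct factor of the Kodaira--Spencer system of a smooth projective family over a dense open subset of $C-D$. By \cite{Si} it corresponds to a local system $\V$ on $C-D$, which is a direct factor of the cohomology of the family. The parabolic weights record the eigenvalues of the local monodromy of $\V$.

Suppose that $C=\Pl$, $D=0+1+\lambda+\infty$, and $E$ has rank two. We say that $(E,\theta)$ is \emph{of elliptic type} if its two weights are equal at each point of $D$ and $\theta$ has a unique zero $x$ in $\Pl-D$. Lin--Sheng--Wang \cite{LSW} proved that, for a motivic bundle of elliptic type, $x$ is the image of a torsion point of the double cover $C_\lambda$ branched along $D$. The converse is due to Yang--Zuo \cite{YZ} and Lam--Litt \cite{LL}. Lam \cite{La} showed that nontrivial unipotent monodromy at all four points occurs for only finitely many $\lambda$, as Kontsevich had conjectured. All these results concern equal weights.

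For unequal weights the zero need not come from a torsion point of $C_\lambda$ (see \S\ref{example}). The property that survives is the following.

\begin{definition}
A motivic $(E,\theta)$ is \emph{torsion} if the eigenvalues of the monodromy of $\V$ along every simple closed curve in $C-D$ are roots of unity.
\end{definition}

For elliptic type this is the property of \cite{LSW}. Indeed, by \cite{LL}, $\V$ is then a twist of the middle convolution of the unitary character of $\pi_1(C_\lambda)$ attached to a point over $x$. Up to roots of unity, its eigenvalues along a simple closed curve are the values of this character on the lifts of the curve. Here are our main results.

\begin{theorem}\label{four}
There are a finite set $\Lambda\subset\C-\{0,1\}$ and an integer $N_0$ with the following properties. Consider the rank two motivic parabolic Higgs bundles with $\theta\ne0$ over $(\Pl,0+1+\lambda+\infty)$.
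\begin{itemize}
\item[(i)] If $\lambda\notin\Lambda$, all of them are torsion, whatever their weights.
\item[(ii)] For every $\lambda$, those of elliptic type are torsion, and each system of weights is carried by at most $N_0$ others.
\end{itemize}
\end{theorem}

\begin{theorem}\label{general}
For each $(g,n)$ there is a proper Zariski closed subset $\sE\subset M_{g,n}$ with the following property. Let $(C,D)\notin\sE$, and let $(E,\theta)$ be a rank two motivic parabolic Higgs bundle over $(C,D)$ with $\theta\neq0$ and arbitrary weights. Then $g=0$, the bundle $(E,\theta)$ is torsion, and $\V$ has finite orbit under the mapping class group.
\end{theorem}

\begin{remark}
The finite orbits are classified in \cite{LT,LLL,BM}, so these theorems reduce the motivic bundles on a general curve to known lists. The set $\Lambda$ is not empty: the uniformizing local system of a modular curve of genus zero with four cusps is not torsion.

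For a \emph{very general} curve, such conclusions follow from the isomonodromy method of Landesman--Litt \cite{LaLi}. That method discards countably many subvarieties, and so says nothing about curves over $\bar\Q$. Engel--Tayou \cite{ET} prove the algebraicity of the non-abelian Hodge locus for $\Q$-anisotropic $\Z$-local systems of fixed rank, and Hu--Zuo \cite{HZ} study the locus of a single rank two local system. Here neither the rank over $\Z$ nor the local monodromy is bounded, and one algebraic set $\sE$ serves for all.
\end{remark}

Call an $\SL_2$-character \emph{universal} if it underlies a polarized complex variation of Hodge structure for every point of the Teichm\"uller space. Most of the paper is devoted to the next statement.

\begin{theorem}\label{deform}
There is a proper Zariski closed subset $\sE\subset M_{g,n}$ such that the following holds for $(C,D)\notin\sE$. If an $\SL_2$-character with algebraic integer values has all its Galois conjugates underlying polarized variations of Hodge structure on $C-D$, then all these conjugates are universal.
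\end{theorem}

The idea is to replace Galois orbits by their limit measures, and to argue by Noetherian induction on the character variety. The difficulty is that the curve may degenerate. Deligne's bound on traces by the Schwarz lemma \cite{De} is then lost, and we recover a substitute by combining the product formula with potential theory. As in \cite{BKT}, algebraicity comes from the definable Chow theorem.

\begin{proof}[Proof of Theorem \ref{general} and Theorem \ref{four}(i)]
Since $\theta\ne0$, the local system $\V$ is irreducible and not unitary. Its determinant has finite order, and $H_1(C-D,\Z)$ is free. So, after a twist of finite order, $\V$ gives an $\SL_2$-character $\rho$ as in Theorem \ref{deform}, and all conjugates of $\rho$ are universal. Lemma \ref{universal} gives $g=0$.

Pinching a simple closed curve and using \eqref{schwarz}, we see that all conjugates of its trace lie in $[-2,2]$. By Kronecker's theorem its eigenvalues are roots of unity. These traces lie in one number field, so they take finitely many values. Finitely many such traces determine a character, so the orbit of $\rho$ is finite. Finally, a proper closed subset of $M_{0,4}$ is finite.
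\end{proof}

The proof does not determine $\Lambda$, $N_0$ or $\sE$. For $(g,n)\ne(0,4)$ it also leaves open the structure of the motivic bundles on the curves in $\sE$.

We study the locus of variations of Hodge structure in \S2 and the limit measures in \S3. The estimate for degenerating curves occupies \S4. Theorem \ref{deform} is proved in \S5, and Theorem \ref{four}(ii) in \S6.

\section{Period maps as sections}

Let $\pi$ be the fundamental group of an oriented surface of type $(g,n)$, and $\sT$ its Teichm\"uller space. Points of $\sT$ are written $X=C-D$. Let $M$ be the variety of $\SL_2(\C)$-characters of $\pi$, and $\sA$ the ring generated over $\Z$ by the trace functions $t_\gamma$. This ring is finitely generated. Resolving crossings by $t_at_b=t_{ab}+t_{ab^{-1}}$ shows that it is generated by traces of simple closed curves. Fix such generators $x_1,\dots,x_r$, including the peripheral traces, so that $M\subset\C^r$. A point is \emph{integral} if its coordinates are algebraic integers.

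A \emph{period map} for $\rho:\pi\to\SL_2(\R)$ on $X$ is a nonconstant equivariant holomorphic map $f$ from the universal cover $\tilde X$ to the upper half plane $\mathbb H$. Let $\sH\subset\sT\times M$ consist of the pairs $(X,\rho)$ such that $\rho$ is unitary, or is the character of a real representation with a period map on $X$. These are the polarized variations of Hodge structure. Write $\sH_X\subset M$ and $R(\rho)\subset\sT$ for the fibers of $\sH$. Thus $\rho$ is universal when $R(\rho)=\sT$.

By the Schwarz lemma,
\begin{equation}\label{schwarz}
|t_\gamma(\rho)|\le2\cosh(\ell_X(\gamma)/2)\qquad(\rho\in\sH_X),
\end{equation}
where $\ell_X(\gamma)$ is the infimum of the hyperbolic lengths of loops freely homotopic to $\gamma$. The set $\sH$ is closed: normalize period maps at a base point and apply Montel's theorem, noting that a constant limit gives a unitary representation. So $\sH_X$ is a compact subset of $M(\R)$, on which the peripheral traces lie in $[-2,2]$.

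\subsection{The normal bundle}
Let $\rho$ be real with no hyperbolic peripheral element. Let $z$ be a coordinate at $p\in D$, and write the local monodromy as $e^{2\pi iR_p}$. If it is elliptic, choose $R_p$ so that $z^{R_p}$ acts as multiplication by $z^{\vartheta_p}$, $0<\vartheta_p<1$, in a disc coordinate on $\mathbb H$ centered at the fixed point. Otherwise choose $R_p$ with a single eigenvalue, and put $\vartheta_p=0$. The frames $z^{R_p}$ extend the flat bundle to a vector bundle $V$ on $C$.

Near $p$, a period map has the form $z^{\vartheta_p}\psi(z)$ in the elliptic case, $\frac{a}{2\pi i}\log z+\psi(z)$ with $a>0$ in the parabolic case, and $\psi(z)$ in the scalar case. In each case $\psi$ is holomorphic at $0$. So $f$ defines a section of $\mathbb P(V)$, that is, a line subbundle $L\subset V$. Put $N=\mathrm{Hom}(L,V/L)$.

Let $D'\subset D$ be the set of points with nonscalar monodromy. The Kodaira--Spencer map $df$ is a nonzero section of $N\otimes\Omega_C(D')$. Applying Gauss--Bonnet to the pullback of the hyperbolic metric, we get
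\begin{equation}\label{GB}
0<\frac{\mathrm{area}(f)}{2\pi}+\sum_p\vartheta_p=-\deg N\le2g-2+|D'|.
\end{equation}

We shall use the Toledo invariant $e(\rho)$ of a real representation \cite{BIW,Mo}. It is continuous, changes sign with the orientation of $\mathbb H$, and vanishes on reducible representations. It is congruent to $-\sum\vartheta_p$ modulo $\Z$, and equals $\mathrm{area}(f)/2\pi$ when there is a period map. In particular, a representation with a period map is irreducible.

\subsection{Families}\label{families}
Let $Z\subset M$ be a closed subvariety, defined and irreducible over $\Q$, whose generic point is an irreducible representation. Choose a dense smooth $\Q$-open subset $Z^\circ$ of irreducible representations, on which each peripheral element is everywhere scalar, everywhere parabolic, or nowhere of trace $\pm2$. The points of $Z^\circ(\R)$ with peripheral traces in $[-2,2]$ form an open semialgebraic subset of $Z(\R)$. We call its connected components the \emph{chambers} of $Z$. They are finitely many real analytic manifolds of dimension $\dim Z$.

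\begin{lemma}\label{analytic}
For each chamber $K$, the set $\sH\cap(\sT\times K)$ is closed and real analytic, and $\deg N$ is locally constant on its nonunitary part. For each $\rho$, the set $R(\rho)$ is closed and complex analytic.
\end{lemma}

\begin{proof}
A chamber consists either of $\mathrm{SU}_2$-characters, for which there is nothing to prove, or of $\SL_2(\R)$-characters. In the second case, choose locally on $Z^\circ$ a holomorphic family of representations which is real on $K$. Then $\sH$ is the disjoint union of two closed parts, according to the sign of $e(\rho)$. They are exchanged by reversing the orientation of $\mathbb H$, so we consider only the part $\sH^+$ with $e>0$.

The bundles $V$ vary holomorphically. Let $\delta(X,\rho)$ be the largest degree of a line subsheaf of $V$. Each set $\{\delta\ge d\}$ is complex analytic, being the image of the proper relative Quot space of line subsheaves of degree $d$.

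Take a point of $\sH^+$ and put $d=\deg L$. As $\deg N<0$, the only line subsheaf of degree $\ge d$ is $L$. By properness, a line subsheaf of degree $d$ at a nearby point is a subbundle close to $L$. For real parameters, the local forms above show that its section takes values in $\mathbb H$. So it is a period map.

Conversely, let points of $\sH^+$ converge to the given one. A subsequence of their period maps converges to a period map, which must be the one given by $L$. By Cauchy's formula the functions $\psi$ converge at the punctures too. So the sections converge on $C$, and eventually have degree $d$. We have shown that, near the given point and for real parameters,
\begin{equation}\label{local}
\sH^+=\{\delta\ge d\}=\{\delta=d\}.
\end{equation}
This proves the first assertion. The same argument with $\rho$ fixed proves the second.
\end{proof}

The next lemma is essentially known; compare \cite{DT,LaLi}.

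\begin{lemma}\label{universal}
A nonunitary $\rho\in\sH_X$ is universal if and only if $g=0$ and $\deg N=-1$.
\end{lemma}

\begin{proof}
As $\deg N<0$, the condition says that $H^1(N)=0$. By \eqref{GB}, $\deg N$ depends only on $\rho$. If $H^1(N)=0$, then $L$ deforms with $X$, so $R(\rho)$ is open and closed.

Conversely, let $\rho$ be universal. Since $H^0(N)=0$, the Quot space embeds locally in $\sT$. Hence $L$ extends holomorphically to all nearby curves. The obstruction to extending $L$ along a class in $H^1(T_C(-D))$ is its image under the map induced by $df:T_C(-D)\to N$ \cite{BHH}. This map on $H^1$ is onto, because $df$ has torsion cokernel. So $H^1(N)=0$.
\end{proof}

\subsection{Definability}
Near a stable curve we use plumbing coordinates $(u,(q_e))$ \cite[Ch.~XI]{ACG}. Here $u$ deforms the pointed normalization, and the node $e$ is replaced by the \emph{neck} $\{zz'=q_e,\ |z|,|z'|\le1\}$. Write $q_e=e^{2\pi is_e}$ and $m_e=\operatorname{Im}s_e$. A \emph{sector} $\Omega$ is the set of $(u,s)$ with $u$ in a small closed polydisc, $|\operatorname{Re}s_e|\le1$, and all $m_e$ at least some large constant. A marking gives a map $\Omega\to\sT$, which is locally biholomorphic on the interior. We write $A\cap\Omega$ for the preimage of $A\subset\sT$. The interiors of finitely many sectors cover $M_{g,n}$.

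Below, \emph{definable} means definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DM}. The maps $\Omega\to M_{g,n}$ are definable.

\begin{lemma}\label{definable}
Every point of a chamber $K$ has a compact semialgebraic neighborhood $K'\subset K$ such that $\sH\cap(\Omega\times K')$ is definable.
\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{analytic}. The core $\gamma_e$ of a neck has hyperbolic length at most $\pi/m_e$. So $\sH$ lies in the definable set
$$\Omega'=\{|t_{\gamma_e}|\le2\cosh(\pi/2m_e)\text{ for all }e\}\subset\Omega\times K'.$$
By \eqref{GB} and \eqref{local}, $\sH^+$ is a union of connected components of finitely many sets $\Omega'\cap\{\delta=d\}$. It suffices to show that $\Omega'\cap\{\delta\ge d\}$ is definable.

Fix a point $c$ outside the necks, depending holomorphically on $u$. Then $\delta\geq d$ exactly when $V_\chi=V\otimes\chi\otimes\mathcal O(-dc)$ has a nonzero section for some unitary character $\chi$ of $\pi_1(C)$. Cover the compact torus of characters by finitely many small boxes. On each box, for $K'$ small, write the monodromy of $\rho\otimes\chi$ around the neck $e$ as $e^{2\pi iR}$, with $R=R_e$ holomorphic in $(\rho,\chi)$. We omit the index $e$. The frames $z^R$ and $z'^{-R}$ extend $V_\chi$ from the complement of the necks to the normalization of the stable curve.

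Consider the holomorphic sections of $V_\chi$ on this complement with $L^2$ boundary values. They form a holomorphic Hilbert bundle over the parameters $(u,\rho,\chi)$. At the two ends of a neck, expand such a section as $\sum z^{k+R}c_k$ and $\sum z'^{-k-R}c'_k$. It extends across the neck exactly when
\begin{equation}\label{match}
c'_k=q^{k+R}c_k\qquad(k\in\Z).
\end{equation}

Let $\Pi_\nu$ send a section to all its coefficients $(c_k)_{k\le-\nu}$ and $(c'_k)_{k\ge\nu}$. Its kernel and cokernel are $H^0$ and $H^1$ of the extended bundle, with poles of order less than $\nu$ allowed over the nodes. For large $\nu$, it is therefore onto with finite dimensional kernel. It has right inverses bounded independently of $\nu$, since $\Pi_{\nu+1}$ is a projection of $\Pi_\nu$.

Put $P=q^{\nu+R}$ and $Q=q^{\nu-R}$. The equations \eqref{match} with $|k|\ge\nu$ read
$$c'_k=q^{k-\nu}Pc_k\quad(k\ge\nu),\qquad c_k=q^{-k-\nu}Qc'_k\quad(k\le-\nu).$$
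For large $\nu$, the matrices $P,Q$ are uniformly small. Regard them as independent variables. These equations are then a small perturbation of $\Pi_\nu$. Their solutions form a vector bundle of finite rank, holomorphic in $(u,\rho,\chi,q,P,Q)$ near a compact set containing all relevant values, including $q=0$.

On this bundle, the remaining equations \eqref{match} form a finite linear system. Its coefficients are polynomials in restricted analytic functions and the entries of the matrices $q^{k+R}=\exp(2\pi is(k+R))$, $|k|<\nu$. On $\Omega'$ the eigenvalues of $R$ have imaginary part $O(1/m_e)$. So the eigenvalues of $2\pi is(k\pm R)$ have bounded imaginary part. Hence these matrices, and $q,P,Q$, are definable on $\Omega'$.
\end{proof}

\section{Galois orbits as measures}

Put $h=\log(2+\|x\|)$ on $M$. Given probability measures $\mu_j$, a function $\phi\ge0$ is \emph{uniformly integrable} if $\limsup_j\int(\phi-A)^+d\mu_j\to0$ as $A\to\infty$. Let $Z\subset M$ be closed and $\Q$-irreducible. A sequence of points or subvarieties of $Z$ is \emph{generic} if each proper closed $\Q$-subvariety of $Z$ contains only finitely many of its terms.

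\begin{definition}
A probability measure $\mu$ is \emph{arithmetic with closure} $Z(\mu)=Z$ if it is the weak limit of the uniform measures on the Galois orbits of a generic sequence of integral points of $Z$, with $h$ uniformly integrable. We put $R(\mu)=\{X\in\sT:\supp\mu\subset\sH_X\}$, and call $\mu$ \emph{universal} if $R(\mu)=\sT$.
\end{definition}

A single Galois orbit is an example, with $\dim Z=0$. The mapping class group preserves $\sA$ and $\sH$, so it acts on arithmetic measures compatibly with $R$. By Lemma \ref{analytic}, $R(\mu)$ is closed and complex analytic. Taking norms of algebraic integers and passing to the limit gives Smyth's inequalities (see \cite{Sm} for one variable):
\begin{equation}\label{smyth}
\int\log|F|\,d\mu\ge0\qquad\text{for all }F\in\sA\text{ not identically zero on }Z(\mu).
\end{equation}
In particular, $\mu$ gives no mass to proper closed $\Q$-subvarieties of $Z(\mu)$. A sequence of arithmetic measures is \emph{generic in $Z$} if the sequence of their closures is.

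\begin{lemma}\label{limit}
Let $\mu_j$ be generic in $Z$, with $\int h\,d\mu_j$ bounded and weak limit $\mu$. Put $d=\dim Z$.
\begin{itemize}
\item[(i)] The measure $\mu$ gives no mass to a holomorphic image of a polydisc of dimension $s<d$. Hence it gives no mass to a real analytic or definable subset of $\R^r$ of dimension less than $d$.
\item[(ii)] The support of $\mu$ is Zariski dense in $Z$ over $\C$.
\item[(iii)] If $h$ is uniformly integrable, then $\mu$ is arithmetic with closure $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use Siegel's pigeonhole argument. It suffices to treat the image $W$ of the closed polydisc of radius $1/2$ under a map $\varphi$ holomorphic near the closed unit polydisc. Choose at least $c\nu^d$ monomials of degree $\le\nu$ which are linearly independent on $Z$. They have at least $\exp(c\nu^{d+1})$ combinations with integer coefficients in $[0,e^\nu]$. Composed with $\varphi$, these are bounded by $e^{O(\nu)}$.

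Fix $A>0$. To determine such a function on $W$ within $e^{-A\nu}$, it suffices to know $O_A(\nu^s)$ Taylor coefficients, each within $e^{-O_A(\nu)}$. This leaves $\exp(O_A(\nu^{s+1}))$ possibilities. For large $\nu$, the difference $F$ of two distinct combinations therefore satisfies $|F|<e^{-A\nu}$ on a neighborhood of $W$. Also $\log|F|\le c'\nu h$ everywhere. Applying \eqref{smyth} to $\mu_j$ and letting $j\to\infty$ gives
$$A\,\mu(W)\le c'\sup_j\int h\,d\mu_j.$$
As $A$ is arbitrary, $\mu(W)=0$. The last assertion follows from analytic stratification and analytic cell decomposition \cite{DM}.

(ii) Suppose $Z$ has $b$ geometric components. Every Galois orbit gives each of them mass at least $1/b$, and so does $\mu$. By (i), their proper subvarieties have no mass.

(iii) Under weak convergence, $h$ is uniformly integrable exactly when its integrals converge to the finite integral $\int h\,d\mu$. There are countably many closed $\Q$-subvarieties, so a diagonal argument applies.
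\end{proof}

Applied to a constant sequence, (i) holds for every arithmetic measure.

\begin{proposition}\label{toric}
Let $\mu$ be universal, with closure $Z$.
\begin{itemize}
\item[(i)] There is a torsion coset $\zeta T\subset\mathbb G_m^r$ such that $Z$ is the image of the union of its Galois conjugates under $x_k=\xi_k+\xi_k^{-1}$. The support of $\mu$ is the image of the part where all $|\xi_k|=1$.
\item[(ii)] For every $X$, all points of $Z\cap\sH_X$ are universal.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By pinching and \eqref{schwarz}, $\supp\mu\subset[-2,2]^r$. Lift a generic sequence defining $\mu$ to $\mathbb G_m^r$. The lifts have algebraic units as coordinates, and by uniform integrability their Weil heights tend to $0$. Pass to the subsequence lying in a torsion coset $\zeta T$ which is minimal among those containing infinitely many terms.

We apply Bilu's theorem \cite{Bi}, in its form over number fields \cite{Yu}. It says that if points of a torus have heights tending to $0$, and no proper torsion coset contains infinitely many of them, then their Galois orbits converge to Haar measure on the maximal compact subgroup. Over $\Q(\zeta)$, this gives the description of $\supp\mu$. The map $\xi\mapsto x$ is finite, so taking Zariski closures gives that of $Z$.

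(ii) Let $\rho\in Z\cap\sH_X$ be nonunitary, and lift it to a point $\xi$ of a conjugate of $\zeta T$. For $0\le t\le1$, the point with coordinates $|\xi_k|^{t-1}\xi_k$ lies in the same coset. Let $\rho_t$ be its image. Each $\xi_k$ is real or of modulus one, so $\rho_t$ is a real character. The peripheral $\xi_k$ have modulus one, so the peripheral traces of $\rho_t$ are constant.

The function $|e|$, extended by zero to unitary characters, is continuous on $M(\R)$. Along our path it takes discrete values, so it is constant and positive. Thus the path lifts to irreducible real representations with constant $e>0$ and constant $\vartheta_p$. Now $\rho_0\in\supp\mu$ is universal and nonunitary. So $g=0$ and $\deg N=-1$ for $\rho_0$. By \eqref{GB}, $\deg N=-1$ for $\rho_1=\rho$ too. Hence $\rho$ is universal by Lemma \ref{universal}.
\end{proof}

\section{Heights along degenerating curves}

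\begin{proposition}\label{height}
Let $\Omega$ be a sector, and let $Z$ be as in \S\ref{families}. Let $\mu_j$ be generic in $Z$, and let $X_j\in R(\mu_j)\cap\Omega$. Then $h$ is uniformly integrable along a subsequence.
\end{proposition}

The proof takes the whole section. We pass freely to subsequences and take $j$ large. Constants in $\lesssim$, $O$ and $o$ may depend on fixed topological data, such as a path, but not on $j$ or $\rho$.

\subsection{Necks}
Cut $X_j$ into compact \emph{pieces}, cusps, and necks $\{0\le\operatorname{Im}w\le m_e\}/\Z$. Absorbing the bounded necks into pieces, we may assume that all $m_e\to\infty$. Give $X_j$ a conformal metric which converges on the pieces and is flat, of circumference one, on the necks and cusps. By the Schwarz lemma, period maps are uniformly Lipschitz. Each element of $\pi$ is represented by boundedly many paths of bounded length in pieces and vertical crossings of necks. Unitary characters are bounded, so our task is to bound the displacement of a period map $f$ along such loops.

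Put $\tau_e=t_{\gamma_e}^2-4$. Call $e$ \emph{parabolic} if $\gamma_e$ is parabolic at the generic point of $Z$. Any other neck is either scalar there or has $\tau_e\not\equiv0$ on $Z$. Set
$$B=1+\sum_{\tau_e\not\equiv0}\log^+|\tau_e|^{-1}.$$
We only consider those $\rho\in\supp\mu_j$ at which every neck has its generic type. They have full measure.

\begin{lemma}\label{neck}
The function $B$ is uniformly integrable. The hyperbolic displacement of $f$ across a nonparabolic neck is $O(B)$.
\end{lemma}

\begin{proof}
If $t_{\gamma_e}$ takes finitely many values on $Z$, its term in $B$ is bounded. Otherwise write $t=\xi+\xi^{-1}$, and consider the integer polynomial
$$P_\nu(t)=\prod_{0\le a<b<\nu}(\xi^{b-a}-\xi^{a-b})^2.$$
It is divisible by $(t^2-4)^{\binom\nu2}$. On $[-2,2]$ it is bounded by $\nu^\nu$, by Hadamard's inequality for a Vandermonde determinant. By \eqref{schwarz}, $|t_{\gamma_e}|\le2+o(1)$. So for large $j$ we have $|P_\nu(t_{\gamma_e})|\le2\nu^\nu\min(1,c_\nu|\tau_e|)^{\binom\nu2}$, and \eqref{smyth} gives
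$$\int\log^+|c_\nu\tau_e|^{-1}d\mu_j\le\log(2\nu^\nu)\Big/\binom\nu2 .$$
The right side tends to $0$ as $\nu\to\infty$. This proves the first assertion.

At each end of the neck, $\rho(\gamma_e)$ moves the value of $f$ a bounded distance. If it is elliptic or hyperbolic, both values therefore lie within $O(B)$ of its fixed point or its axis. This settles the elliptic case. In the hyperbolic case, normalize so that $f(w+1)=e^\ell f(w)$. The periodic holomorphic function $\log f-\ell w$ has the same mean on all horizontal circles. So the drift along the axis is bounded. In the scalar case $f$ itself has constant mean, which lies within bounded distance of the values at both ends.
\end{proof}

The scalar case is a form of the collar estimate of \cite{ET}. If no neck is parabolic, then $h\lesssim B$ and we are done. So assume that some neck is parabolic. Then no $\rho$ under consideration is unitary.

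\subsection{Clusters}
The components of the complement of the parabolic necks are called \emph{blocks}. A block is \emph{reducible} if the generic representation is reducible on its fundamental group. A \emph{cluster} $Y$ is a component of the union of the parabolic necks and the reducible blocks.

A parabolic element has a unique fixed point, so $\pi_1(Y)$ fixes a point of $\partial\mathbb H$. As the generic representation of $\pi$ is irreducible, $\partial Y\ne\emptyset$. Fix a component $\tilde Y\subset\tilde X_j$ over $Y$. Move the fixed point to $\infty$, and put $y=\operatorname{Im}f$. Each $\gamma\in\pi_1(Y)$ multiplies the positive harmonic function $y$ by a number $\alpha(\gamma)>0$.

\begin{lemma}\label{max}
Let $W\subset Y$ be a compact subsurface bounded by boundedly many horizontal circles, at distance at least $2$ from the pieces. If $y$ is single valued on $W$, then $\sup_W|\nabla y|\lesssim\sup_{\partial W}|\nabla y|$.
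\end{lemma}

\begin{proof}
On flat cylinders $|\nabla y|$ is subharmonic. So we may assume that its maximum $G$ is attained in a piece. Let $\Delta$ be the unit ball about that point. By Green's formula, the integral of $|\nabla y|$ over a regular level set of $y$ is at most $\Phi=\int_{\partial W}|\nabla y|$. The mean value inequality and the coarea formula give $G^2\lesssim\int_\Delta|\nabla y|^2\le2G\Phi$.
\end{proof}

For a piece $P\subset Y$, let $r_P$ be the least total length of a chain of necks joining $P$ to $\partial Y$. Then $r_P\to\infty$. We may assume that the minimizing chains do not depend on $j$, and that all ratios $m_e/r_P$ converge in $[0,\infty]$.

\begin{lemma}\label{gradient}
On $P$ we have $|\nabla y|\lesssim y/r_P$. On each reducible block, $\alpha=1$, all necks are scalar, and $y$ is constant on the union of the pieces up to a factor $1+o(1)$.
\end{lemma}

\begin{proof}
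Write $r=r_P$. The form $d\log y$ is single valued on $Y$, and $\log y$ has Laplacian $-|\nabla\log y|^2$. Integration by parts gives
$$\int\phi^2|\nabla\log y|^2\le4\int|\nabla\phi|^2$$
for $\phi$ compactly supported in the interior of $Y$. The $r$-neighborhood of $P$ has area $O(r)$. So the integral of $|\nabla\log y|^2$ over its $r/2$-neighborhood is $O(1/r)$. Consider a path of length $l\geq1$ in the $r/3$-neighborhood, made of boundedly many bounded paths and vertical segments. By the mean value and Cauchy--Schwarz inequalities, $\log y$ changes by $O(\sqrt{l/r})$ along it.

Let $W_0$ be the union of the pieces and necks reached from $P$ through necks of length $o(r)$. For fixed $\gamma\in\pi_1(W_0)$ we get $\alpha(\gamma)\to1$ uniformly. So $t_\gamma^2-4\to0$ uniformly. By \eqref{smyth} this function vanishes on $Z$, that is, $\alpha(\gamma)=1$.

Enlarge $W_0$ to $W$ by collars of length $cr$ in the adjacent necks and cusps, with $c>0$ small. Then $y$ is single valued on $W$, and comparable there to its values on $P$. It is positive and harmonic on an immersed flat disc of radius $cr$ about each point of $\partial W$. Hence $|\nabla y|\lesssim y/r$ on $\partial W$, and Lemma \ref{max} gives the first assertion.

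Since $\alpha=1$ on pieces, the nonparabolic necks of $Y$ are scalar. The function $y$ is constant up to $1+o(1)$ on each piece, and has equal means at the two ends of a scalar neck. So $\alpha\to1$ on the fundamental group of a reducible block, and $\alpha=1$ there as before.
\end{proof}

We associate a tree with $\tilde Y$. Its \emph{inner} vertices $v$ are the lifted reducible blocks, its \emph{outer} vertices $o$ are the boundary lines, and its edges are the lifted parabolic necks. The outer vertices are leaves.

For an oriented neck $e$, take the coordinate $w$ with $\operatorname{Im}w$ increasing, and put $a_e=f(w+1)-f(w)\in\R$. This is nonzero for edges of the tree. Across $e$, the mean of $f$ over a horizontal unit segment changes by exactly $ia_em_e$.

For an outer vertex $o$, let $z_o$ be the mean of $f$ over a fixed unit segment of its line, and put $y_o=\operatorname{Im}z_o$. For an inner vertex $v$, let $G_v$ be the maximum of $|\nabla y|$ on its pieces. Summing along the path $[o,o']$ in the tree gives
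\begin{equation}\label{path}
z_{o'}-z_o=i\sum_{e\in[o,o']}a_em_e+O\Big(\sum_{v\in[o,o']\text{ inner}}G_v\Big).
\end{equation}
We shall prove that, for each pair of outer vertices,
\begin{equation}\label{goal}
\mathrm{dist}_{\mathbb H}(z_o,z_{o'})=O(1).
\end{equation}
A loop based in an irreducible block decomposes into paths in irreducible blocks and paths in clusters with ends on their boundary. So \eqref{goal} and Lemma \ref{neck} give $h\lesssim B$, which proves Proposition \ref{height}.

\subsection{Proof of \eqref{goal}}
\emph{Step 1: a bound on average.} Follow a minimizing chain from an outer vertex $o$ through pieces $P_1,P_2,\dots$. The first neck has $|a_e|\lesssim y_o$, so $y(P_1)\lesssim y_or_{P_1}$. The neck leaving $P_k$ has $|a_e|\lesssim y(P_k)/r_{P_k}$ by Lemma \ref{gradient}. Hence
$$y(P_{k+1})/r_{P_{k+1}}\lesssim y(P_k)/r_{P_k}.$$
Apply this to a piece of the block $v$ with least $r_P$. We obtain an outer vertex $o(v)$ such that
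\begin{equation}\label{upper}
G_v\lesssim y_{o(v)},\qquad|a_e|\lesssim y_{o(v)}\quad\text{for each edge $e$ at }v.
\end{equation}
The second bound also holds for outer $v$, with $o(v)=v$.

For an outer vertex $o$, choose $\gamma$ in the group of the adjacent irreducible block whose lower left matrix entry $c_o$ is generically nonzero. By Lemma \ref{neck}, $\gamma$ moves $z_o$ a distance $O(B)$, so $|c_o|y_o\le e^{O(B)}$. For any edge $e$, the product $a_ec_o$ equals $\pm t_{\gamma_e\gamma}-t_\gamma$, where $\gamma_e$ generates the stabilizer of the lifted neck. Thus it is an element of $\sA$, not identically zero on $Z$, and
\begin{equation}\label{lower}
|a_e|/y_o\ge|a_ec_o|\,e^{-O(B)}.
\end{equation}

By \eqref{smyth}, $\int\log(|a_e|/y_o)\,d\mu_j$ is bounded below. When $e$ is an edge at $v$ and $o=o(v)$, the integrand is bounded above by \eqref{upper}. So it is bounded in $L^1(\mu_j)$. The tree is connected, so every $\log(y_o/y_{o'})$ is bounded in $L^1(\mu_j)$. Taking real parts in \eqref{path} and using \eqref{upper}, we see that $\mathrm{dist}_{\mathbb H}(z_o,z_{o'})$ is bounded in $L^1(\mu_j)$ too.

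This holds for all clusters, so $\int h\,d\mu_j$ is bounded. Let $\mu$ be a weak limit of the $\mu_j$.

\smallskip
\emph{Step 2: linear relations among the lengths.} Fix an edge $e_0$. Each ratio $a_e/a_{e_0}$ is a rational function on $Z$. For a real vector $m$ indexed by the parabolic necks of $Y$, put
$$L_{oo'}(m)=\sum_{e\in[o,o']}m_e\,a_e/a_{e_0}.$$
These functions fill a finite dimensional space. By Lemma \ref{limit}(ii), evaluation at finitely many points of $\supp\mu$ is injective on this space. We may choose these points so that $B$ is finite and the finitely many relevant functions $a_{e_0}c_{o(v)}$ are nonzero there.

Approximate the chosen points by points of $\supp\mu_j$. At these, \eqref{lower} gives $y_{o(v)}\lesssim|a_{e_0}|$ for all $v\in[o,o']$. Let $m^{(j)}$ be the vector of neck lengths of $X_j$. By \eqref{path} and \eqref{upper}, the values of $L_{oo'}(m^{(j)})$ at the approximating points are bounded. Hence $L_{oo'}(m^{(j)})$ is bounded in our space of functions.

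Let $\mathcal L$ be the common kernel of the linear maps $L_{oo'}$. Finitely many of them cut it out, so
\begin{equation}\label{linear}
\mathrm{dist}(m^{(j)},\mathcal L)=O(1).
\end{equation}
All coordinates of $m^{(j)}$ tend to infinity. So $\mathcal L$ contains a vector $m'$ with positive coordinates, which we fix. In particular, $Y$ is not a single neck.

\smallskip
\emph{Step 3: a Harnack inequality.} Define $\eta(v)=\sum_{e\in[o,v]}m'_ea_e$. Since $m'\in\mathcal L$, this does not depend on the outer vertex $o$. It vanishes at outer vertices, and satisfies $\eta(\gamma v)=\alpha(\gamma)\eta(v)$.

For inner $v$, put $\sigma(v)=\sum|a_e|>0$, the sum being over the edges leaving $v$, modulo its stabilizer. The total flux of $y$ out of the block is zero, and the flux $a_p$ into each cusp is nonnegative. Hence $\sum a_e=-\sum a_p\le0$. So some edge leaving $v$ has $-a_e\gtrsim\sigma(v)$. Call such an edge \emph{steep}.

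We claim that $\eta>0$ at inner vertices. Suppose $\eta(v)\le0$, and follow steep edges $v=v_0,v_1,\dots$. Then $\eta$ decreases strictly, so the path meets no outer vertex. Also $\sigma(v_k)\lesssim\sigma(v_{k+1})$. After boundedly many steps we find $v_l=\gamma v_k$ with $k<l$. The mean of $y$ decreases across steep edges, and $y$ is almost constant on blocks. So $\alpha(\gamma)\le1+o(1)$, and
$$\sigma(v_k)\lesssim|\eta(v_l)|-|\eta(v_k)|\le o(1)\,|\eta(v_k)|.$$
Since $|\eta(v_k)|\le|\eta(v)|+O(\sigma(v_k))$, it follows that $\sigma(v)\le o(1)|\eta(v)|$. Hence $\eta<0$ at all neighbors of $v$. Repeating this argument, we reach an outer vertex with $\eta<0$, which is absurd.

So $\eta\ge0$ everywhere, and a steep edge shows that $\sigma(v)\lesssim\eta(v)$. Thus $\eta$ has comparable values at adjacent inner vertices. At the neighbor of an outer vertex $o$, we have $\eta=m'_e|a_e|\lesssim y_o$. Consequently
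\begin{equation}\label{harnack}
\alpha(\gamma)^{\pm1}\lesssim1,\qquad\sigma(v)\lesssim y_o
\end{equation}
for each fixed $\gamma$, inner $v$ and outer $o$.

\smallskip
\emph{Step 4: conclusion.} Let $G_*$ and $y_*$ be the maxima of $G_v$ and $y_o$ over fixed representatives of the vertices modulo $\pi_1(Y)$. Apply Lemma \ref{max} to a piece, together with half of each adjacent neck and long parts of its cusps. On the middle circle of a neck, Fourier expansion and \eqref{harnack} give
$$|f'-a_e|\lesssim e^{-\pi m_e}(G_*+y_*).$$
Far out in a cusp of the block $v$, the derivative $f'$ tends to $a_p\le\sigma(v)$. So for each fixed $o$ we get $G_*\lesssim y_o+o(1)(G_*+y_*)$, and hence $G_*\lesssim y_o+o(1)y_*$.

By \eqref{linear} and \eqref{harnack}, the sum $\sum a_em_e$ in \eqref{path} is $O(y_o)$. Therefore
$$|z_{o'}-z_o|\lesssim y_o+o(1)\,y_*.$$
Taking for $o'$ the representative with $y_{o'}=y_*$ gives $y_*\lesssim y_o$. So $|z_{o'}-z_o|\lesssim\min(y_o,y_{o'})$ for each pair $o,o'$. This is \eqref{goal}. \qed

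\section{Proof of Theorem \ref{deform}}

Let $\tilde\sE\subset\sT$ be the union of the sets $R(\mu)$ over all nonuniversal arithmetic measures $\mu$. It is invariant under the mapping class group. Fix a sector $\Omega$.

\begin{lemma}\label{finite}
For $Z$ as in \S\ref{families}, the sets $R(\mu)\cap\Omega$ with $Z(\mu)=Z$ are definable and finite in number.
\end{lemma}

\begin{proof}
For a chamber $K$, put $R(K)=\{X:K\subset\sH_X\}$. By Lemma \ref{analytic}, $K\cap\sH_X$ is either $K$ or an analytic subset of smaller dimension. So the condition $K\subset\sH_X$ can be tested on one neighborhood $K'$ as in Lemma \ref{definable}. Hence $R(K)\cap\Omega$ is definable.

If $R(\mu)\ne\emptyset$, then $\mu$ is carried by the chambers. Lemma \ref{limit}(i) and the closedness of $\sH_X$ give
\begin{equation}\label{chambers}
R(\mu)=\bigcap_{\mu(K)>0}R(K).
\end{equation}
There are only finitely many chambers.
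\end{proof}

\begin{lemma}\label{persist}
In the situation of Proposition \ref{height}, some arithmetic measure $\mu$ with closure $Z$ has $X_j\in R(\mu)$ for infinitely many $j$.
\end{lemma}

\begin{proof}
By Proposition \ref{height} and Lemma \ref{limit}(iii), we may assume that $\mu_j$ converges to an arithmetic $\mu$ with closure $Z$. It is carried by the chambers. Suppose the assertion fails for $\mu$. Along a subsequence there is then a chamber $K$ with $\mu(K)>0$ and $X_j\notin R(K)$ for all $j$. Choose $K'\subset K$ as in Lemma \ref{definable}, whose interior has positive mass.

The compact sets $W_j=K'\cap\sH_{X_j}$ belong to a definable family, and have dimension less than $\dim Z$. They are nonempty for large $j$. A subsequence has a Hausdorff limit $W$, which contains the part of $\supp\mu$ in the interior of $K'$. So $\mu(W)>0$.

On the other hand, a Hausdorff limit of compact sets of dimension less than $d$ in a definable family is definable and of dimension less than $d$ \cite{vdD}. So $\mu(W)=0$ by Lemma \ref{limit}(i), a contradiction.
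\end{proof}

\begin{proposition}\label{noether}
The set $\tilde\sE\cap\Omega$ is a finite union of definable sets $R(\mu)\cap\Omega$ with $\mu$ nonuniversal.
\end{proposition}

\begin{proof}
For a closed $\Q$-subvariety $Z\subset M$, let $\sE(Z)$ be the union of the sets $R(\mu)\cap\Omega$ over nonuniversal $\mu$ with $Z(\mu)\subset Z$. We prove the assertion for $\sE(Z)$ by Noetherian induction. We may take $Z$ irreducible over $\Q$. If its generic representation is reducible, all points of $Z\cap\sH_X$ are unitary, and $\sE(Z)$ is empty.

Otherwise, let $A\subset\sE(Z)$ be the contribution of the measures with closure exactly $Z$. By Lemma \ref{finite} and induction, it suffices to find a proper closed $\Q$-subvariety $Z'\subset Z$ with $\sE(Z)=A\cup\sE(Z')$.

Suppose there is none. There are countably many $Z'$, so we find nonuniversal measures $\mu_j$, generic in $Z$, and points $X_j\in R(\mu_j)\cap\Omega$ outside $A$. Let $\mu$ be given by Lemma \ref{persist}. As $X_j\notin A$, the measure $\mu$ is universal. By Proposition \ref{toric}(ii), every point of $\supp\mu_j\subset Z\cap\sH_{X_j}$ is universal. So $\mu_j$ is universal, a contradiction.
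\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
By Proposition \ref{noether}, $\tilde\sE$ is locally a finite union of proper closed analytic subsets of $\sT$. Its image $\sE\subset M_{g,n}$ is therefore a proper closed analytic subset. It is definable, since finitely many sectors cover $M_{g,n}$. A closed analytic definable subset of a quasi-projective variety is algebraic \cite{PS}. So $\sE$ is Zariski closed.

Now let $X\notin\tilde\sE$, and let $\mu$ be the uniform measure on the Galois orbit of a character as in the theorem. Then $X\in R(\mu)$, so $\mu$ is universal.
\end{proof}

\section{Counting and an example}

\subsection{Counting}
Let $(g,n)=(0,4)$, and let $\beta:M\to\C^4$ be given by the peripheral traces. Let $\mathfrak c\subset\C^4$ consist of $0$ and the vectors with entries $\pm2$ and product $-16$. The fibers over $\mathfrak c$ are the Cayley cubics. By \cite{CL,LT}, every other fiber of $\beta$ contains only finitely many points with finite mapping class group orbit.

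By \eqref{GB}, a nonunitary point of $\sH_X$ has $\deg N=-1$ or $-2$. In the first case it is universal. In the second case $df$ has no zero, and we call the point \emph{maximal}. Then $f$ develops a hyperbolic metric on $X$ with cone angles $2\pi\vartheta_p$, angle zero meaning a cusp. This metric is unique \cite{He}. So each fiber of $\beta$ contains finitely many maximal points of $\sH_X$.

\begin{proof}[Proof of Theorem \ref{four}(ii)]
The weights determine $\det\V$. After one fixed twist, the bundles with given weights therefore inject into one fiber of $\beta$.

Consider first the fibers over $\mathfrak c$. Over $0$ we have $\sum\vartheta_p=2$, so \eqref{GB} excludes period maps. When all peripheral traces are $\pm2$, the parity of $\deg N$ is that of $\deg V$, which is that of the number of traces $-2$. So the bundles of elliptic type lie over $\mathfrak c-\{0\}$, and every nonunitary point of $\sH_X$ over this set has $\deg N=-1$. All their conjugates are thus universal, and they are torsion by the argument in \S1. Any other irreducible point of $\sH_X$ in such a fiber has one scalar local monodromy. It is then rigid, so there are at most four of these.

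Let $S_X$ be the set of integral points outside $\beta^{-1}(\mathfrak c)$ whose conjugates all lie in $\sH_X$. It remains to bound the fibers of $\beta$ on $S_X$. If $\lambda\notin\Lambda$, then $S_X\subset S_{X'}$ for every $X'$. As $\Lambda$ is finite, it suffices to treat each fixed $X$. By Noetherian induction, it is enough to show that $\beta$ is generically finite on every $\Q$-irreducible $Z$ in which $S_X\cap Z$ is dense.

Since $\sH_X$ is compact, a generic sequence in $S_X\cap Z$ yields an arithmetic $\mu$ with closure $Z$ and $X\in R(\mu)$. Suppose $\mu$ is not universal. By \eqref{chambers}, some chamber $K\subset\sH_X$ contains a maximal point. By Lemma \ref{analytic}, it contains an open set of them. On this set $\beta$ has finite fibers, so $\beta$ is generically finite on $Z$.

Suppose $\mu$ is universal, and take $\zeta T$ as in Proposition \ref{toric}. The torsion points of $\zeta T$ give integral points whose conjugates all lie in $\supp\mu$. These have finite orbits, as in \S1. If $\beta$ were not generically finite, the peripheral coordinates would be trivial on a subtorus of $T$ of positive dimension. Every such point would then lie in a fiber containing infinitely many others, and so over $\mathfrak c$. By density $Z\subset\beta^{-1}(\mathfrak c)$, contrary to the choice of $Z$.
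\end{proof}

\subsection{An example}\label{example}
Consider the family of elliptic curves $v^2=u^3+a(z)u+b(z)$, where $a=-12z$ and $b=4(z^2+4z-1)$. We have
$$4a^3+27b^2=432(z-1)^2(z^2-6z+1),\qquad2ab'-3a'b=-48(z-1)(z-3).$$
So $D=\{1,3\pm2\sqrt2,\infty\}$, and the Kodaira--Spencer map has the unique zero $z=3$ outside $D$. The fiber at $\infty$ has type $\mathrm{IV}^*$, with weights $1/3$ and $2/3$. The local system is defined over $\Z$ and has $\deg N=-1$, so it is torsion.

In the coordinate $w=z-1$, the double cover branched along $D$ is $\omega^2=w(w^2-4w-4)$. Doubling on it acts by
$$w\longmapsto\frac{(w^2+4)^2}{4w(w^2-4w-4)}.$$
This sends $2\mapsto-1\mapsto-25/4$. From then on, each step lowers the $2$-adic valuation by $2$. So the zero is not the image of a torsion point, and the conclusion of \cite{LSW} does not hold verbatim for unequal weights.

\end{document}
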